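\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ddt}{\partial_\tau\partial_{\bar\tau}}
\newcommand{\eps}{\varepsilon}

\title{Conjugate radius, rational curves and rigidity}
\author{Claude}
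\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Green's theorem, in its sharp form for the injectivity radius and with rigidity, to complete K\"ahler manifolds whose Ricci curvature is bounded below. The proof combines an existence theorem for rational curves on non-compact manifolds with a sharp bound for the conjugate radius by the area of any essential two-sphere.
\end{abstract}

\maketitle

\section{Introduction}

Scalar curvature controls the focusing of geodesics. Green \cite{Gre63} proved that a compact Riemannian $m$-manifold with scalar curvature at least $m(m-1)$ has conjugate radius at most $\pi$, with equality only in constant curvature one. Berger \cite{Ber80} found a curvature-free companion: among compact manifolds with injectivity radius $\pi$, the round sphere has the least volume.

Xiong and Yang \cite{XY24} obtained the K\"ahler form of Green's theorem. For a compact K\"ahler manifold $(M,\omega)$ of dimension $n$ with conjugate radius $a$, they showed that
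\begin{equation}\label{XY}
\frac{4a^2}{\pi(n+1)!}\int_M c_1(M)\wedge[\omega]^{n-1}\le \mathrm{Vol}(M,\omega).
\end{equation}
They deduced that scalar curvature $s\ge n(n+1)$ forces $a\le\pi/\sqrt2$, with equality only for $(\CP^n,\omega_\FS)$. Their question on volume comparison for positive holomorphic sectional curvature has since been answered in \cite{DS26}. More recently than \cite{XY24}, Tsiamis \cite{Tsi26} also gave sharp upper bounds for the $2$-systoles of compact K\"ahler manifolds of positive scalar curvature.

Whether Green's theorem holds without compactness is an open problem; see \cite{Gro25,GZ26}. Green's proof averages the index form over the unit tangent bundle. On an open manifold the necessary cut-off leaves an error proportional to the bottom $\lambda_0$ of the spectrum. Ge and Zhang \cite{GZ26} proved the estimate when $\lambda_0=0$, which covers non-negative Ricci curvature (see also \cite{Zhu22,Conj26}), and Ge and Li \cite{GL26} treated dimension three. To our knowledge, no sharp estimate in all dimensions has been available when $\lambda_0>0$.

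In this paper we obtain such an estimate for K\"ahler manifolds. Rational curves take the place of the averaging argument.

We first fix conventions. Manifolds are connected, and $\inj$ and $\conj$ are the global injectivity and conjugate radii, so $\inj\le\conj$. For a K\"ahler form $\omega=\sqrt{-1}g_{j\bar k}dz^j\wedge d\bar z^k$ we put $\Ric=-\ddb\log\det g$ and $s=\mathrm{tr}_\omega\Ric$. A \emph{rational curve} is a non-constant holomorphic map from $\CP^1$. On $(\CP^n,\omega_\FS)$ one has $s=n(n+1)$ and $\inj=\conj=\pi/\sqrt2$, and a line has area $2\pi$. Our main result is the following.

\begin{thm}\label{main1}
Let $(M,\omega)$ be a complete K\"ahler manifold of dimension $n$ whose Ricci curvature is bounded below. If $s\ge n(n+1)$, then
\[
\inj(M,\omega)\le\frac{\pi}{\sqrt2},
\]
and equality holds if and only if $(M,\omega)$ is isometrically biholomorphic to $(\CP^n,\omega_\FS)$. If $\inj(M,\omega)>0$, the same statements hold for $\conj(M,\omega)$.
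\end{thm}

\noindent The Ricci bound is purely qualitative: its value does not enter the conclusion, and exponential volume growth and $\lambda_0>0$ are allowed. We have not been able to remove it, and the general Riemannian problem is not settled here. Theorem \ref{main1} follows from two independent results. The first produces compact curves in a non-compact manifold.

\begin{thm}\label{main2}
Let $(M,\omega)$ be a complete non-compact K\"ahler manifold of dimension $n$, with Ricci curvature bounded below and positive injectivity radius. If $s\ge n(n+1)$, then $M$ contains a rational curve of area less than $2\pi$.
\end{thm}

\noindent In particular, no Stein manifold carries a complete K\"ahler metric of bounded geometry and uniformly positive scalar curvature. The compact counterpart rests on Mori theory \cite{Mor79,Ou25,HP24,Tsi26}. Our proof maximizes a Poletsky-type functional \cite{Pol93} on holomorphic discs and varies the maximizer along a frame which is unitary on the boundary, as in \cite{Don92}. Obtaining rational curves from discs is not a new idea. Li, Sun, Wang and Zhou \cite{LSWZ26} use disc functionals for this purpose on compact K\"ahler spaces, and we recall a construction by deformation of discs on Fano manifolds, which we believe is due to Du, Guo and Xie. We do not use those results.

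The second result is Riemannian and involves no curvature assumption.

\begin{thm}\label{main3}
Let $(M,g)$ be a complete Riemannian manifold with $\conj(M,g)\ge a>0$. Then every smooth map $f:S^2\to M$ which is not null-homotopic satisfies
\[
\Area(f)\ge\frac{4a^2}{\pi}.
\]
\end{thm}

\noindent Equality holds for a line in $\CP^n$ or in a quadric. When $f$ is the identity of $S^2$, this is the two-dimensional case of the inequalities of Green and Berger. In higher dimensions the geodesic flow of $M$ does not preserve the surface, so we run the Ricci flow on the surface instead. Following a length or width along the flow is a familiar device (e.g.\ \cite{CM05}). The objects we follow are continuous analogues of the tangles of Robertson and Seymour \cite{RS94}.

Theorem \ref{main3} also strengthens the compact theory.

\begin{cor}\label{main4}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$ with $\conj(M,\omega)\ge a>0$. Then the class
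\[
\frac{\pi(n+1)}{4a^2}[\omega]-c_1(M)
\]
is nef. Hence the K\"ahler--Ricci flow $\partial_t\omega=-\Ric$ exists for $0\le t<\frac{2a^2}{\pi^2(n+1)}$.
\end{cor}

\noindent Both statements are sharp on $\CP^n$, and pairing the class with $[\omega]^{n-1}$ gives \eqref{XY}. Finally, there is a sharp gap below projective space.

\begin{cor}\label{main5}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n\ge2$ which is not biholomorphic to $\CP^n$. If $s\ge n^2$, then $\conj(M,\omega)\le\pi/\sqrt2$. Equality holds if and only if $(M,\omega)$ is isometrically biholomorphic to the standard quadric $Q^n\subset(\CP^{n+1},\omega_\FS)$.
\end{cor}

\section{Conjugate radius and the area of spheres}

In this section we prove Theorem \ref{main3}. Let $(\Sigma,h)$ be an oriented Riemannian two-sphere with Gauss curvature $K$ and length functional $\ell$. Paths and loops are rectifiable and are taken up to reparametrization; loops have no base point. Convergence means uniform convergence after reparametrization. Curves of bounded length subconverge, and $\ell$ is lower semicontinuous. A \emph{triple} consists of three paths $c_1,c_2,c_3$ with the same initial point and the same end point. Its loops are the $c_i\bar c_j$, where the bar denotes reversal.

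We use Pu's inequality \cite{Pu52} in the following form \cite[\S5.5]{Gro83}. It extends to continuous metrics by approximation.
\begin{itemize}
\item[(P)] Suppose that the boundary of a Riemannian disc has length $2L$, and that any two boundary points have the same distance in the disc as along the boundary. Then the disc has area at least $2L^2/\pi$.
\end{itemize}

Fix integers $m\ge2$ and $k$ with $m\nmid k$, and a smooth $2$-form $\Omega$ with $\int_\Sigma\Omega=k$. For a loop $\gamma$ put $\mathcal A(\gamma)=\int_P\Omega\in\R/\Z$, where $P$ is a Lipschitz chain bounding $\gamma$.

\begin{defn}
An \emph{area function of order $L$} on $(\Sigma,h)$ is a lift $\alpha$ of $\mathcal A$ to $\R/m\Z$, defined on the loops shorter than $2L$, which is continuous on $\{\ell\le\lambda\}$ for every $\lambda<2L$ and satisfies
\begin{equation}\label{add}
\alpha(c_1\bar c_2)+\alpha(c_2\bar c_3)=\alpha(c_1\bar c_3)
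\end{equation}
for every triple of paths shorter than $L$.
\end{defn}

\begin{lemma}\label{basic}
\begin{enumerate}
\item For an area function of order $L$, \eqref{add} holds for every triple whose three loops are shorter than $2L$.
\item If an area function of order $L$ exists, then $L\le\mathrm{diam}(\Sigma,h)$.
\item If $h_j\to h$ smoothly, $L_j\to L$, and each $h_j$ has an area function of order $L_j$, then $h$ has one of order $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{add}, $\alpha$ vanishes on constant loops and $\alpha(\bar\gamma)=-\alpha(\gamma)$. Along a Lipschitz homotopy through loops of length at most $\lambda<2L$, the lift $\alpha$ changes by the integral of $\Omega$ over the homotopy. In particular, it is unchanged when a backtrack is removed.

(1) Suppose that $\ell(c_1)\ge L$. Write $c_1=c_1'\sigma$ with $\ell(c_1')$ slightly less than $L$. The triple $(c_1',c_2\bar\sigma,c_3\bar\sigma)$ consists of paths shorter than $L$, and it has the same loops up to a backtrack.

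(2) Suppose that the diameter is less than $L$. Take a fine triangulation and join a fixed point to each vertex $p$ by a minimizing geodesic $c_p$. To an oriented edge $pq$ assign the value $\alpha(c_p\cdot pq\cdot\bar c_q)$. By \eqref{add}, the values of the edges of a triangle $T$ add up to $\alpha(\partial T)=\int_T\Omega$. Summing over all triangles gives $k=0$ in $\R/m\Z$, which is false.

(3) Two loops of length at most $\lambda$ at a small distance $\eps$ are joined by a geodesic homotopy. Its loops have length at most $\lambda+O(\eps^2)$, and it sweeps out area $O(\eps)$. So area functions are equicontinuous on $\{\ell\le\lambda\}$. Since $\R/m\Z$ is compact, a pointwise limit along an ultrafilter is the required function.
\end{proof}

Let $h_t$ solve the Ricci flow $\partial_th_t=-2K_th_t$ with $h_0=h$. Its length functional satisfies $\ell_t(c)=\ell(c)-t\int_cK+O(t^2\ell(c))$. The next lemma is the source of the sharp constant.

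\begin{lemma}\label{theta}
Let $(c_1,c_2,c_3)$ be a triple of paths of length at most $L$ which is not a limit of triples of paths shorter than $L$. Suppose that triples $(c_1^j,c_2^j,c_3^j)$ converge to it, that $t_j\downarrow0$, and that $\ell_{t_j}(c_i^j)\le L-\kappa t_j$ for all $i,j$. Then $\kappa\le\pi^2/L$.
\end{lemma}

\begin{proof}
Let $x,y$ be the end points. Let $I$ list, without repetition, those $c_i$ which are geodesics of length $L$. Any other path of the triple either repeats one of these or is a limit of paths from $x$ to $y$ shorter than $L$. Such paths remain shorter than $L$ when their end points move slightly. Hence $I\neq\emptyset$, and
\begin{itemize}
\item[$(*)$] no family $(c_i')_{i\in I}$ with common end points and close to $(c_i)_{i\in I}$ has all its lengths less than $L$.
\end{itemize}
For $i\in I$, let $v_i$ and $w_i$ be the unit tangents of $c_i$ at its initial and end points, and put
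\[
k_i=\int_{c_i}K,\qquad D_i\xi=\langle\xi_y,w_i\rangle-\langle\xi_x,v_i\rangle\quad\text{for }\xi=(\xi_x,\xi_y)\in T_x\Sigma\oplus T_y\Sigma.
\]
We have $\ell(c_i^j)\to L$, so the constant speed parametrizations on $[0,1]$ converge strongly in $W^{1,2}$. Thus $\ell(c_i^j)\le L+t_j(k_i-\kappa+o(1))$.

Given $\xi$, choose a smooth family of vector fields $X_\sigma$, $\sigma\in[0,1]$, with $X_0(x)=\xi_x$ and $X_1(y)=\xi_y$. Move the point $c_i^j(\sigma)$ along $X_\sigma$ for time $t_j$. This changes the length by $t_j(D_i\xi+o(1))$. By $(*)$, $\max_{i\in I}(k_i-\kappa+D_i\xi)\ge0$ for every $\xi$. Separation from the negative orthant gives numbers $\lambda_i\ge0$ with
\[
\sum\lambda_i=1,\qquad\sum\lambda_iD_i=0,\qquad\sum\lambda_ik_i\ge\kappa .
\]
It remains to prove that $\sum\lambda_ik_i\le\pi^2/L$.

The $D_i$ are at most three distinct points on a sphere, so they are affinely independent. Therefore the image of $\xi\mapsto(D_i\xi)_{i\in I}$ is the hyperplane $\lambda^\perp$. Consider a smooth variation of $(c_i)_{i\in I}$ with parameter $\eps$ and common end points, whose lengths $\ell_i(\eps)$ satisfy $\ell_i'(0)\le0$. We claim that
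\begin{equation}\label{second}
\sum\lambda_i\ell_i''(0)\ge0 .
\end{equation}
If the sum were $-2q<0$, we could choose $\xi$ with $\frac12\ell_i''(0)+D_i\xi=-q$ for all $i$. A further displacement by $\eps^2X_\sigma$ would make every length at most $L-q\eps^2+o(\eps^2)$ for $\eps>0$, contrary to $(*)$.

Let $J$ be the rotation by $\pi/2$. All variations below are obtained from their variation fields by the exponential map. At least two of the $\lambda_i$ are positive.

Suppose that exactly two are positive, say $\lambda_1$ and $\lambda_2$. Then $v_2=-v_1$ and $w_2=-w_1$, so $c_1\bar c_2$ is a closed geodesic. Vary it along a unit normal field. If $3\in I$, extend the variation to $c_3$ and choose the sign of the normal so that $\ell_3'(0)\le0$. Then \eqref{second} gives $\sum\lambda_ik_i\le0$.

Suppose that all three are positive. The relations $\sum\lambda_iv_i=0$ and $\sum\lambda_iw_i=0$ show that $\langle v_i,v_j\rangle=\langle w_i,w_j\rangle$. So there is a linear isometry $Q:T_x\Sigma\to T_y\Sigma$ with $Qv_i=w_i$. Parametrize $c_i$ by arclength $\sigma\in[0,L]$. Put $\phi=1$ if $\det Q=1$, and $\phi=\cos(\pi\sigma/L)$ if $\det Q=-1$. For $e\in T_x\Sigma$, the fields
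\[
\langle e,v_i\rangle\,c_i'+\langle e,Jv_i\rangle\,\phi\,Jc_i'
\]
have the common end values $e$ and $Qe$, and their first variations vanish. Summing \eqref{second} over an orthonormal basis of vectors $e$ gives
\[
\sum\lambda_i\int_{c_i}\big((\phi')^2-K\phi^2\big)\ge0 .
\]
If $\phi=1$ we are done. Otherwise, the same inequality holds for $\sin(\pi\sigma/L)$, by a variation with fixed end points. Adding the two inequalities gives $\sum\lambda_ik_i\le\pi^2/L$.
\end{proof}

\begin{prop}\label{sphere}
If $(\Sigma,h)$ has an area function of order $L$, then $\Area(\Sigma,h)\ge4L^2/\pi$.
\end{prop}

\begin{proof}
Suppose that $A=\Area(\Sigma,h)<4L^2/\pi$, and let $\alpha$ be the area function. We first show that, for any $\kappa>\pi^2/L$ and all small $t>0$, the metric $h_t$ has an area function of order $L-\kappa t$.

There is $\eta>0$ such that every loop $\gamma$ of length at most $2L+\eta$ has a \emph{splitting}. By this we mean a triple $(c,c',d)$ with $\gamma=c\,\bar c'$ such that $c\bar d$ and $d\bar c'$ have length at most $2L-\eta$. Indeed, try cutting $\gamma$ into halves and taking $d$ minimizing. If this failed for a sequence $\eta\to0$, the loops would subconverge to an isometrically embedded circle of length $2L$. Then (P), applied to both sides, would give $A\ge4L^2/\pi$.

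The \emph{value} of a splitting is $\alpha(c\bar d)+\alpha(d\bar c')$. It is a lift of $\mathcal A(\gamma)$, and it has the following properties.
\begin{itemize}
\item[(S1)] If $\gamma_j\to\gamma$, then splittings of $\gamma_j$ subconverge to a splitting of $\gamma$, and their values converge to its value.
\item[(S2)] If $\gamma_j\to\gamma$ and $\ell(\gamma_j)<2L$, then $\alpha(\gamma_j)$ converges to the value of any given splitting of $\gamma$.
\end{itemize}
Property (S1) follows from compactness and continuity. By Lemma \ref{basic}(1), each splitting of a loop shorter than $2L$ has the same value as $\alpha$ on that loop. So (S2) follows from (S1) if $\ell(\gamma)<2L$. If $\ell(\gamma)=2L$, lower semicontinuity forces the lengths of corresponding subarcs to converge. We then cut $\gamma_j$ at the points corresponding to the ends of $c$, and prolong $d$ by two short segments. The two resulting loops have length at most $2L-\eta/2$ for large $j$, and (S2) follows from Lemma \ref{basic}(1) and continuity.

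We claim the following for small $t>0$. For any triple with $\ell_t(c_i)<L-\kappa t$, and any splittings of its loops $c_i\bar c_j$, the values satisfy $b_{12}+b_{23}=b_{13}$. Otherwise there are counterexamples at times $t_j\downarrow0$. The defect $b_{12}+b_{23}-b_{13}$ lies in the finite group $\Z/m\Z$. By (S1), we obtain a limit triple of paths of length at most $L$, with splittings of non-zero defect. By (S2) and \eqref{add}, it is not a limit of triples of paths shorter than $L$. Lemma \ref{theta} now gives $\kappa\le\pi^2/L$, a contradiction.

Taking $c_3=c_2$ in the claim shows that all splittings of a loop with $\ell_t<2(L-\kappa t)$ have the same value. This value is continuous by (S1) and additive by the claim. It is the required area function for $h_t$.

By the theorems of Hamilton and Chow \cite{Ham88,Cho91}, the flow exists until $T=A/8\pi$, its area is $A-8\pi t$, and its diameter tends to zero as $t\to T$. Put $L(t)^2=L^2-2(\pi^2+\eps)t$. For small $\eps>0$ we have $4L(t)^2/\pi>A-8\pi t$ on $[0,T]$. Consider the times $t<T$ at which $h_t$ has an area function of order $L(t)$. This set contains $0$ and is closed by Lemma \ref{basic}(3). Since $L'(t)<-\pi^2/L(t)$, the first part of the proof shows that it is open to the right. So it is all of $[0,T)$. As $L(T)>0$, this contradicts Lemma \ref{basic}(2).
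\end{proof}

Now let $M$ be complete with $\conj(M,g)\ge a$, and let $f:(\Sigma,h)\to M$ be smooth and $1$-Lipschitz. If $c$ is a path from $x$ of length less than $a$, the Gauss lemma shows that $f\circ c$ lifts through $\exp_{f(x)}$ to the open ball of radius $a$, starting at the origin. The end point $\xi(c)$ of the lift depends continuously on $c$.

Call a loop $c_1\bar c_2$ with $\ell(c_i)<a$ \emph{liftable} if $\xi(c_1)=\xi(c_2)$. The exponential map is a local diffeomorphism on the ball, so this condition is locally constant in $(c_1,c_2)$. Thus it does not depend on how the loop is cut, and it is invariant under homotopies through loops of length at most $\lambda<2a$. If the three loops of a triple are shorter than $2a$ and two are liftable, then so is the third. This is clear for paths shorter than $a$, and the general case follows as in Lemma \ref{basic}(1).

\begin{lemma}\label{lift}
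If $\Area(\Sigma,h)<4a^2/\pi$, then every loop shorter than $2a$ is liftable.
\end{lemma}

\begin{proof}
Suppose not. Approximate a non-liftable loop by a generic geodesic polygon, cut it at its crossings, and round the corners. This gives a smooth simple non-liftable loop shorter than $2a$. It bounds a disc $D_0$ of area less than $2a^2/\pi$. Choose $b<a$ with $\ell(\partial D_0)\le2b$ and $\Area(D_0)<2b^2/\pi$.

Let $\mathcal F$ be the family of smooth discs $D\subset D_0$ whose boundary is non-liftable and has length at most $2b$. These lengths are at least some $\ell_0>0$. Choose $H,A_0>0$ so that $\ell^2/2\pi-H\ell$ is at least $A_0$ for $\ell\in[\ell_0,2b]$, and exceeds $\Area(D_0)$ for $\ell\in[2b-H,2b]$.

Let $D\in\mathcal F$ have boundary length $\ell$ and area less than $\ell^2/2\pi-H\ell$. Attach to $D$ a flat cylinder of height $H$. A path crossing the cylinder is longer, by at least $\eta=H^2/(2b+H)$, than the distance along $\partial D$ between the projections of its ends. By (P) for the enlarged disc, two points of $\partial D$ are therefore joined in $D$ by an arc which is shorter, by more than $2\eta$, than their distance along $\partial D$. We may take this arc smooth and properly embedded. It cuts $D$ into two discs, one of which has non-liftable boundary. Rounding corners gives a subdisc in $\mathcal F$ with boundary length at most $\ell-\eta$. This step can be repeated only finitely often. Hence every $D\in\mathcal F$ contains some $D'\in\mathcal F$ with
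\[
\ell(\partial D')\le2b-H,\qquad\Area(D')\ge A_0 .
\]

The $2r$-neighborhood of $\partial D'$ has area $O(r)$, uniformly in $D'$. So for a fixed small $r\le H/10$, the disc $D'$ has a point $p$ at distance $2r$ from its boundary. Remove from $D'$ the ball $B(p,r)$ and a thin channel along a shortest path from $p$ to $\partial D'$. The length of the boundary grows by less than $10r$, through a homotopy of loops of length at most $2b$. We obtain a disc in $\mathcal F$ of area at most $\Area(D)-r^2$. Since $r$ is independent of $D$, iteration gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We may pass to the universal cover, so that $f_*[\Sigma]\ne0$ in $H_2(M,\Z)$ by the Hurewicz theorem. Suppose that $\Area(f)<4a^2/\pi$. For small $\eps>0$, the metric $h=f^*g+\eps g_{\mathrm{can}}$ also has area less than $4a^2/\pi$, and $f$ is $1$-Lipschitz for $h$.

By Lemma \ref{lift}, $\xi(c)$ depends only on the end points $x,y$ of $c$. It defines a continuous map $\xi(x,y)$ on $\{d_h(x,y)<a\}$. If $\ell(\gamma)<2a$ and $x\in\gamma$, then the map
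\[
(\sigma,y)\mapsto\exp_{f(x)}\big(\sigma\,\xi(x,y)\big),\qquad\sigma\in[0,1],\ y\in\gamma,
\]
defines a chain $C_x(\gamma)$ bounding $f\circ\gamma$.

Let $M'$ be a compact smooth domain containing the $a$-neighborhood of $f(\Sigma)$. The group $H_2(M',\Z)$ is finitely generated, so there is a homomorphism $\chi$ to some $\Z/m\Z$ with $\chi(f_*[\Sigma])\ne0$. Let $k$ be an integer representing this value, choose $\Omega$ with integral $k$, and set
\[
\alpha(\gamma)=\int_P\Omega-\chi\big[f_\#P-C_x(\gamma)\big]\in\R/m\Z,\qquad\partial P=\gamma .
\]
This is independent of $P$ by the choice of $k$. It is independent of $x$, as one sees by moving $x$ along $\gamma$. It is continuous, by the geodesic homotopy between nearby loops. Taking $x$ to be the initial point of a triple gives \eqref{add}. So $\alpha$ is an area function of order $a$, which contradicts Proposition \ref{sphere}.
\end{proof}

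\section{Scalar curvature and rational curves}

In this section we prove Theorem \ref{main2}. Throughout, $(M,\omega)$ is a complete K\"ahler manifold of dimension $n$ with Ricci curvature bounded below and $\inj(M,\omega)>0$. We write $\D_r=\{|z|<r\}$ and $\D=\D_1$.

\begin{lemma}\label{charts}
\begin{enumerate}
\item Every point is the center of a holomorphic chart, onto a ball of fixed radius, in which $g_{j\bar k}$ and its inverse are uniformly bounded in $C^{1/2}$.
\item A holomorphic disc or sphere of area $E$ and boundary length $l$ has diameter at most $l+C(E+\sqrt E)$.
\item One can write $\Ric=\rho+\ddb\varphi$, where $\rho$ is a bounded closed $(1,1)$-form, and $\varphi$ is smooth, bounded and uniformly $\frac12$-H\"older continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
By Anderson--Cheeger \cite{AC92}, after a fixed rescaling, balls of a prescribed radius have harmonic coordinates in which the metric is as $C^{1/2}$-close to the Euclidean metric as we like. By Liu--Sz\'ekelyhidi \cite[Theorem 1.4]{LS22}, a large K\"ahler ball which is Gromov--Hausdorff close to a Euclidean ball and has almost non-negative Ricci curvature admits, on the concentric unit ball, a holomorphic chart which is a Gromov--Hausdorff approximation. Its components are harmonic. By the Schauder estimates it is $C^2$-close, on a smaller ball, to a Euclidean isometry. This proves (1).

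By Lelong's inequality in these charts, a curve through $p$ whose boundary avoids $B(p,r)$ has area at least $cr^2$ in this ball, for $r\le r_0$. Counting disjoint balls gives (2).

For (3), take a uniformly locally finite cover by such charts and a partition of unity $\chi_i$ with bounded $C^2$-norms. Let $\psi_i=-\log\det g$ in the $i$-th chart, and put $\varphi=\sum\chi_i\psi_i$. The differences $\psi_i-\psi_j$ are bounded and pluriharmonic, so $\varphi-\psi_j$ is bounded in $C^2$ near the support of $\chi_j$.
\end{proof}

By (2) and the length--area inequality, holomorphic maps $u_j:\D\to M$ of bounded area with $u_j(0)=x$ send each $\D_r$, $r<1$, into a fixed compact set. So Gromov's compactness theorem \cite[Chapters 4 and 5]{MS12} applies. A subsequence converges smoothly away from a finite set $Z\subset\D$ to a holomorphic map $u$, and for every closed $2$-form $\theta$,
\begin{equation}\label{gromov}
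u_j^*\theta\rightharpoonup u^*\theta+\sum_{z\in Z}\Big(\int_{C_z}\theta\Big)\delta_z\quad\text{on }\D .
\end{equation}
Here each $C_z$ is a non-empty finite sum of rational curves.

The next lemma is Mori's bend-and-break argument \cite{Mor79}, adapted to our setting.

\begin{lemma}\label{break}
Every rational curve is homologous to a sum of rational curves $C$ with $c_1(M)\cdot C\le n+1$. If $M$ is non-compact, one can take $c_1(M)\cdot C\le n$.
\end{lemma}

\begin{proof}
The areas of rational curves have a positive lower bound. So it suffices to bound $d=c_1(M)\cdot C$ when $C$ is not homologous to a sum of two or more rational curves. Fix $p\in C$, and let $\mathcal M$ be the complex space of holomorphic maps $f:\CP^1\to M$ in the class of $C$ with $f(0)=p$. Its dimension is at least $d$ at each point (cf.\ \cite[II.1]{Kol96}). By Lemma \ref{charts}(2) and Gromov compactness, any sequence in $\mathcal M$ subconverges after reparametrization. So the union $Y$ of these curves is compact. Moreover, for $q\ne p$ the fiber $\mathcal M_q=\{f(\infty)=q\}$ is compact modulo $\C^*$.

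Choose coordinates at $p$ and $q$. Let $b_0$ be a Taylor coefficient of $f$ of order $j$ at $0$, and $b_\infty$ one of order $k$ at $\infty$. The holomorphic function $b_0^kb_\infty^j$ is $\C^*$-invariant, so it is locally constant on $\mathcal M_q$ by the maximum principle. Fixing one non-zero coefficient $b_\infty$ thus fixes every $b_0$ locally. Hence $\dim\mathcal M_q\le1$, and $d\le n+1$.

If $d=n+1$, counting dimensions shows that the image of the evaluation map at $\infty$ contains a neighborhood of each $q\in Y\setminus\{p\}$. Then $Y\setminus\{p\}$ is open and closed in $M\setminus\{p\}$, and $M=Y$ is compact.
\end{proof}

For the rest of this section we assume that \emph{$M$ is non-compact and every rational curve has area at least $2\pi$}. By Lemma \ref{break}, every rational curve satisfies
\begin{equation}\label{curves}
\int_C\Ric\le n\int_C\omega .
\end{equation}

For a holomorphic map $u:\D\to M$ of finite area, put $u_r(z)=u(rz)$ and
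\begin{gather*}
E(u)=\int_\D u^*\omega,\qquad N(u)=\log\big(1+|u'(0)|^2\big),\\
T_\theta(u)=\frac1\pi\int_\D\log\frac1{|z|}\,u^*\theta=\frac1\pi\int_0^1\Big(\int_{\D_r}u^*\theta\Big)\frac{dr}r .
\end{gather*}
Since $\Ric$ is bounded below, $T_\Ric(u)=\lim_{r\to1}T_\Ric(u_r)$. By Jensen's formula, $T_{\ddb\varphi}(u_r)$ is the mean of $\varphi\circ u$ on $\partial\D_r$ minus $\varphi(u(0))$. For $\frac12\le r<r'<1$, the mean distance between $u(re^{i\vartheta})$ and $u(r'e^{i\vartheta})$ is at most $C\sqrt{E(u)(1-r)}$. Therefore
\begin{equation}\label{tail}
|T_\Ric(u)-T_\rho(u)|\le2\sup|\varphi|,\qquad|T_\Ric(u)-T_\Ric(u_r)|\le C(1-r)^{1/4},
\end{equation}
where the last constant depends only on an upper bound for $E(u)$.

Fix $x\in M$, and let $\mathcal D$ be the set of holomorphic maps $u:\D\to M$ of finite area with $u(0)=x$. For $\beta>0$ define
\[
F=T_\Ric-(n+1)T_\omega+\beta N .
\]

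\begin{lemma}\label{apriori}
There are $\beta>0$ and $C_1$ such that the following hold for $u\in\mathcal D$.
\begin{enumerate}
\item If $F(u)\ge0$, then $T_\Ric(u)-(n+1)N(u)\ge F(u)-C_1$.
\item If $E(u)\le E_0$, then $F(u)\le-\frac14T_\omega(u)+C(E_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $0<\eps<1/(n+1)$ so that $\omega'=\omega-\eps\rho$ lies between $\frac12\omega$ and $\frac32\omega$, and put $\mu=1-(n+\frac12)\eps$. By \eqref{curves}, rational curves have $\omega'$-area at least $2\pi(1-n\eps)>2\pi\mu$. So discs in $\mathcal D$ of $\omega'$-area at most $2\pi\mu$ cannot bubble, and they satisfy $|u'(0)|\le R_0$ for some $R_0$. For any $u\in\mathcal D$, it follows that $u_r$ has $\omega'$-area greater than $2\pi\mu$ when $R_0/|u'(0)|<r\le1$. Integrating in $r$ gives
\begin{equation}\label{nev}
\mu N\le T_{\omega'}+C\le T_\omega-\eps T_\Ric+C'.
\end{equation}
If $F\ge0$, then $T_\Ric\ge(n+1)T_\omega-\beta N$, and hence
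\[
(\mu-\eps\beta)N\le\big(1-(n+1)\eps\big)T_\omega+C'.
\]
Since $1-(n+1)\eps<\mu$, for small $\beta$ this gives $(n+1+\beta)N\le(n+1)T_\omega+C_1$, which is (1).

(2) By \eqref{nev}, we can also arrange that $\beta N\le\frac14T_\omega+C$. We claim that there is $j=j(E_0)$ such that
\begin{equation}\label{neck}
\int_\D u^*\rho\le\big(n+\tfrac12\big)E(u)+j\int_{\D\setminus\D_{1/j}}u^*\omega\qquad\text{if }E(u)\le E_0 .
\end{equation}
Otherwise there is a counterexample $u_j$ for each $j$. As $\rho$ is bounded, the area of $u_j$ outside $\D_{1/j}$ is at most $CE(u_j)/j$. Pass to a subsequence along which $E(u_j)$ converges.

If the limit is zero, then $u_j(\D_{1/2})$ lies in one chart by Lemma \ref{charts}(2). The mean value inequality bounds the area inside $\D_{1/j}$ by $CE(u_j)/j^2$, which is impossible since $E(u_j)>0$. If the limit is positive, all the area concentrates at $0$. Then \eqref{gromov} and \eqref{curves} give $\lim\int_\D u_j^*\rho\le n\lim E(u_j)$, again a contradiction.

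Apply \eqref{neck} to $u_r$ and integrate against $dr/\pi r$. This gives $T_\rho\le(n+\frac12)T_\omega+\pi^{-1}jE_0\log j$, and (2) follows from \eqref{tail}.
\end{proof}

Given $E_0>0$, we add a barrier for the area. On $\{u\in\mathcal D:E(u)<E_0\}$ put
\[
G=F-P(E),\qquad P(E)=-n\log\Big(1-\frac E{E_0}\Big).
\]

\begin{prop}\label{max}
The functional $G$ attains its maximum at some $u$. Moreover, $G(u)\ge0$ and $u$ extends to a map of class $C^{3/4}$ on $\overline\D$.
\end{prop}

\begin{proof}
The constant disc has $G=0$. By Lemma \ref{apriori}(2), $G$ is bounded above, and along a maximizing sequence $u_j$ both $T_\omega$ and $P(E)$ are bounded. In particular, there is no bubble at $0$. So the limit $u$ in \eqref{gromov} lies in $\mathcal D$, and $N(u_j)\to N(u)$. By \eqref{curves}, the bubbles contribute negatively to $T_\Ric-(n+1)T_\omega$. By \eqref{tail}, the contribution of a thin annulus along $\partial\D$ is uniformly small. Finally, $E$ is lower semicontinuous. Hence $u$ is a maximizer.

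For regularity, we compare $u$ with its restrictions. The constants in the rest of this proof may depend on $u$ and $E_0$. Let $\zeta\in\partial\D$ and $0<\delta<\frac12$. Put $\D'=\D\setminus\overline{B(\zeta,\delta)}$, and let $e_\zeta(\delta)$ be the area of $u$ on $\D\setminus\D'$. Let $w$ be the difference of the Green functions of $\D$ and $\D'$ with pole $0$, the second being extended by zero. Comparison with the Poisson kernel at $\zeta$ gives
\[
0\le w(z)\le\frac{C\delta^2}{\delta+|z-\zeta|}.
\]
Let $\psi:\D\to\D'$ be a Riemann map fixing $0$. Then $|\psi'(0)|=e^{-w(0)}$, and $G(u\circ\psi)\le G(u)$ implies
\begin{equation}\label{cut}
\frac n{E_0}\,e_\zeta(\delta)\le\frac1\pi\int_\D w\,u^*\Ric+2\beta w(0).
\end{equation}

The function $w$ is the Green potential in $\D$ of the harmonic measure of $\D'$, seen from $0$ and restricted to $\D\cap\partial\D'$. This measure has mass $O(\delta)$. Apply the first estimate in \eqref{tail} to $u$ composed with automorphisms of $\D$, and integrate against this measure. We get $\int w\,u^*\Ric\le\int w\,u^*\rho+C\delta\le C'\delta$. Hence $e_\zeta(\delta)\le C\delta$, uniformly in $\zeta$.

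Write $d=1-|z|$. By the length--area inequality and Lemma \ref{charts}(2), the set $u(B(z,d/2))$ has diameter $O(\sqrt d)$. Summing along radii shows that $u(\D)$ is bounded, so $\Ric$ is bounded on it. Now \eqref{cut}, summed over dyadic annuli about $\zeta$, gives $e_\zeta(\delta)\le C\delta^2\log(1/\delta)$. The mean value inequality in a chart yields $|u'(z)|^2\le C\log(1/d)$ for small $d$. This proves the H\"older estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $s\ge n(n+1)$ and that every rational curve has area at least $2\pi$. Let $u$ be the maximizer given by Proposition \ref{max}, and write $E=E(u)$ and $R=\int_\D u^*\Ric$. We shall bound $E_0$ from above, which is absurd.

By the Oka--Grauert principle, $u^*T^{1,0}M$ has a frame of class $C^{3/4}$ on $\overline\D$ which is holomorphic in $\D$. A positive definite H\"older continuous matrix function on $\partial\D$ factors as $\Psi^*\Psi$, where $\Psi^{\pm1}$ are holomorphic in $\D$ and in the same H\"older class on $\overline\D$ (see \cite{CG81}). So we may choose the frame $V_1,\dots,V_n$ to be \emph{orthonormal on $\partial\D$}. Its Gram matrix $H$ satisfies $\ddb\log\det H=-u^*\Ric$, and Jensen's formula gives
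\begin{equation}\label{det}
\log\det H(0)=T_\Ric(u).
\end{equation}

By \cite[Theorem 1.1]{For07}, the holomorphic discs of class $C^{3/4}$ on $\overline\D$ form a complex Banach manifold. Its tangent space at $u$ consists of the holomorphic sections of $u^*T^{1,0}M$ of the same class. Evaluation at $0$ is a submersion. Hence for each $i$ there is a holomorphic family $u_{i,\tau}$ of such discs, with $u_{i,\tau}(0)=x$ and $u_{i,0}=u$, whose derivative at $\tau=0$ is $W_i=zV_i$. For a functional $\Phi$ put
\[
\mathcal L\Phi=\sum_{i=1}^n\ddt\Phi(u_{i,\tau})\Big|_{\tau=0}.
\]
In charts, $\partial_zu_{i,\tau}$ and its $\tau$-derivatives are $O((1-|z|)^{-1/4})$ by the Cauchy estimates. So we may differentiate our functionals under the integral sign, and maximality gives $\mathcal LG\le0$. For a closed real $(1,1)$-form $\theta=\sqrt{-1}\theta_{j\bar k}dz^j\wedge d\bar z^k$, a local potential shows that
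\begin{equation}\label{hess}
\ddt\,u_{i,\tau}^*\theta\,\Big|_{\tau=0}=\ddb\big(\theta_{j\bar k}W_i^j\overline{W_i^k}\big).
\end{equation}
We estimate the terms of $\mathcal LG$ in turn.

First, the $W_i$ vanish at $0$ and are orthonormal on $\partial\D$. By \eqref{hess} and Jensen's formula,
\begin{equation}\label{one}
\mathcal L\big(T_\Ric-(n+1)T_\omega\big)=\frac1{2\pi}\int_{\partial\D}\big(s\circ u-n(n+1)\big)|dz|\ge0 .
\end{equation}

Second, the $\tau$-derivative of $u_{i,\tau}'(0)\in T_x^{1,0}M$ is $V_i(0)$. The complex Hessian of $\log(1+|v|^2)$ has determinant $(1+|v|^2)^{-n-1}$. The arithmetic--geometric mean inequality and \eqref{det} give
\[
\mathcal LN\ge n\exp\Big(\frac{T_\Ric(u)-(n+1)N(u)}n\Big).
\]
Since $G(u)\ge0$, we have $F(u)\ge P(E)\ge0$. By Lemma \ref{apriori}(1),
\begin{equation}\label{two}
\mathcal LN\ge ne^{-C_1/n}\frac{E_0}{E_0-E}.
\end{equation}

Third, let $\hat H=|z|^2H$. The function $\mathrm{tr}\,\hat H-\log\det\hat H$ has gradient $O(|\hat H-I|\,|\nabla\hat H|)=O((1-|z|)^{1/2})$ near $\partial\D$. So the fluxes of $\mathrm{tr}\,\hat H$ and $\log\det\hat H$ through $\partial\D_r$ have the same limit as $r\to1$. By \eqref{hess},
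\begin{equation}\label{three}
\mathcal LE=\int_\D\ddb\,\mathrm{tr}\,\hat H=2\pi n-R .
\end{equation}

It remains to estimate the first derivatives of $E$. Put $e(r)=E(u_r)$, so that $e'(r)=2\int_{\partial\D_r}|u'|^2|dz|$. By Stokes' theorem and the Cauchy--Schwarz inequality,
\[
\big|\partial_\tau E(u_{i,\tau})|_{\tau=0}\big|^2\le\liminf_{r\to1}\Big(\int_{\partial\D_r}|W_i|\,|u'|\,|dz|\Big)^2\le\pi\liminf_{r\to1}e'(r).
\]
On the other hand, $G(u_r)\le G(u)$ says that $P(E)-P(e(r))\le F(u)-F(u_r)$. Dividing by $1-r$ and letting $r\to1$, we obtain
\[
P'(E)\liminf_{r\to1}e'(r)\le\frac{R-(n+1)E}\pi+2\beta\le\frac R\pi+2\beta .
\]
Now $P'=n/(E_0-E)$ and $P''=P'/(E_0-E)$. Together with \eqref{three}, the last two estimates give
\begin{equation}\label{four}
\mathcal L\big(P(E)\big)\le\frac{n(2\pi n-R)+n(R+2\pi\beta)}{E_0-E}=\frac{2\pi n(n+\beta)}{E_0-E}.
\end{equation}

Combining \eqref{one}, \eqref{two} and \eqref{four} with $\mathcal LG\le0$, we conclude that
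\[
\beta e^{-C_1/n}E_0\le2\pi(n+\beta).
\]
The constants $\beta$ and $C_1$ do not depend on $E_0$, and $E_0$ is arbitrary. This contradiction proves the theorem.
\end{proof}

\section{Injectivity radius estimates and rigidity theorems}

In this section we deduce Theorem \ref{main1} and the two corollaries. A rational curve in a K\"ahler manifold is not null-homotopic, because its area is the integral of the closed form $\omega$. By Theorem \ref{main3}, if $M$ is complete and $\conj(M,\omega)\ge a$, then
\begin{equation}\label{area}
\int_C\omega\ge\frac{4a^2}\pi\qquad\text{for every rational curve }C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume that $\inj(M,\omega)>0$. If $M$ is non-compact, Theorem \ref{main2} gives a rational curve of area less than $2\pi$. Then \eqref{area} shows that $\conj(M,\omega)<\pi/\sqrt2$. If $M$ is compact, \cite[Corollary 1.4]{XY24} states that $\conj(M,\omega)\le\pi/\sqrt2$, with equality only for $(\CP^n,\omega_\FS)$. Since $\inj\le\conj$, and both radii equal $\pi/\sqrt2$ on $\CP^n$, all the assertions follow.
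\end{proof}

\begin{proof}[Proof of Corollary \ref{main4}]
Let $\theta=\frac{\pi(n+1)}{4a^2}[\omega]-c_1(M)$. By \eqref{area} and Lemma \ref{break}, $\theta$ is non-negative on every rational curve. Let $\overline{NA}(M)$ be the closed cone generated by the classes of closed positive currents of bidimension $(1,1)$. The cone theorem of Hacon and P\u aun \cite{HP24}, which is unconditional by Ou's theorem \cite{Ou25}, states that $\overline{NA}(M)$ is generated by rational curves and by classes on which $c_1(M)\le0$. So $\theta$ is non-negative on this cone, and it is nef by \cite{DP04}. By \cite{TZ06}, the flow exists as long as $[\omega]-2\pi tc_1(M)$ is a K\"ahler class, which gives the stated time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main5}]
Let $S$ be the infimum of the areas of homotopically non-trivial two-spheres. By \cite[Theorem 1.1]{Tsi26}, a compact K\"ahler manifold of positive scalar curvature other than $\CP^n$ satisfies $S\cdot\inf s\le2\pi n^2$. Equality holds only for the standard quadric, up to scaling. Thus $S\le2\pi$, and Theorem \ref{main3} gives $\conj(M,\omega)\le\pi/\sqrt2$.

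If equality holds, then $S=2\pi$ and $\inf s=n^2$, so $M$ is the standard quadric. Conversely, the standard quadric has $s=n^2$. It is a symmetric space of maximal sectional curvature $2$, so its conjugate radius is $\pi/\sqrt2$.
\end{proof}

Theorem \ref{main1} is sharp in the class of complete manifolds, but the example $\CP^{n-1}\times\C$ suggests that more is true for non-compact ones.

\begin{problem}
Let $(M,\omega)$ be a complete non-compact K\"ahler manifold of dimension $n\ge2$ with $s\ge n(n-1)$. Is $\conj(M,\omega)\le\pi/\sqrt2$, with no assumption on the Ricci curvature or the injectivity radius?
\end{problem}

\end{document}
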